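\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem{setup}[thm]{Setup}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\m{\mathfrak m}
\def\q{\mathfrak q}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\calR}{\mathcal{R}}

\title[Short proofs for nearly Gorenstein blow-up algebras]{Short proofs of the classification of nearly Gorenstein blow-up algebras over two-dimensional regular local rings}
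\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give short proofs of two theorems of Endo and Yoshida on ideals in a two-dimensional regular local ring whose Rees algebra, extended Rees algebra, or associated graded ring is nearly Gorenstein. The theorem on Rees algebras is reduced to a count of generators. For the other two algebras, we use in addition one inclusion of colon ideals and the splitting of binary forms into linear factors. The argument does not require the ideal to be integrally closed, so it also proves a conjecture of Endo and Yoshida.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reconsider the problem of deciding which ideals of a two-dimensional regular local ring $(A,\m)$ have nearly Gorenstein blow-up algebras. Three such algebras are attached to an $\m$-primary ideal $I$: the Rees algebra $\calR(I)$, the extended Rees algebra $\calR'(I)$, and the associated graded ring $G(I)$. Their Cohen-Macaulay property is governed by the reduction number of $I$ (\cite{GS, LT, VV}). The Gorenstein property is far more restrictive (\cite{GS, Ikeda}), and this has led to the study of conditions lying between the two.

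One such condition is the almost Gorenstein property of \cite{GTT}. Suppose that $A/\m$ is infinite and $I$ is integrally closed. Then $\calR(I)$ is normal by Zariski's theory (\cite[Appendix 5]{ZS}), has minimal multiplicity (\cite{HS, Verma}), and is an almost Gorenstein graded ring (\cite{GMTY}). Another condition is the nearly Gorenstein property of Herzog, Hibi, and Stamate \cite{HHS}, which asks that the trace of the canonical module contain the maximal ideal.

Recently, Endo and Yoshida \cite{EY} showed that the latter property singles out very few ideals. They classified all $\m$-primary ideals for which $\calR(I)$ is nearly Gorenstein, and the integrally closed ones for which $\calR'(I)$ or $G(I)$ is nearly Gorenstein. For the first result, they distinguish two shapes for the generators of $I$ and rewrite the generators infinitely often in each case. For the second, they separate three cases according to the order and the simplicity of $I$, and use the Hilbert-Burch theorem, Zariski's factorization theorem, adjoint ideals, and characteristic forms. We know of no other proofs. The following question therefore arises; an affirmative answer to part (2) is \cite[Conjecture 4.14]{EY}.

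\begin{ques}\label{ques}
Let $A$ be as above, with $A/\m$ infinite, and let $I$ be an $\m$-primary ideal that is not a parameter ideal.
\begin{itemize}
\item[$(1)$] Can the two classifications be obtained without the structure theory of integrally closed ideals?
\item[$(2)$] If $\calR'(I)$ is nearly Gorenstein, must $I$ be integrally closed?
\end{itemize}
\end{ques}

We answer both parts affirmatively. Section 2 fixes the setting and recalls the Cohen-Macaulay criterion and the canonical modules. In Section 3, we prove the first theorem of Endo and Yoshida (\cite[Theorem 1.2]{EY}).

\begin{thm}[Theorem \ref{main1}]
For $A$ and $I$ as in Question \ref{ques}, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\calR(I)$ is nearly Gorenstein.
\item[$(2)$] $I=(x^2,xy,y^{n+1})$ for some generators $x,y$ of $\m$ and some $n\ge1$.
\end{itemize}
These conditions imply that $\calR(I)$ is a normal domain, has minimal multiplicity, and is an almost Gorenstein graded ring.
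\end{thm}

As in \cite{EY}, we start from the equalities $I=Q:\m$ and $I=\m(I:\m)$, where $Q$ is a minimal reduction of $I$. The new observation is that duality then makes $I:\m$ a parameter ideal. If it were contained in $\m^2$, then $I$ would need four generators, whereas $Q:\m$ has three. This count (Lemma \ref{count}) replaces both the case distinction and the infinite rewriting.

Section 4 treats $\calR'(I)$ and $G(I)$. The next theorem is \cite[Theorem 1.3]{EY} with the hypothesis that $I$ be integrally closed removed.

\begin{thm}[Theorem \ref{main2}]
For $A$ and $I$ as in Question \ref{ques}, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\calR'(I)$ is nearly Gorenstein.
\item[$(2)$] $G(I)$ is nearly Gorenstein.
\item[$(3)$] $I=\m^r$ for some $r\ge2$, or $I=(x^2,xy,y^{n+1})$ for some generators $x,y$ of $\m$ and some $n\ge1$.
\end{itemize}
\end{thm}

Here the key is the inclusion $I:x\subseteq Q:I$, which holds for \emph{every} $x\in\m\setminus\m^2$ when $I^2=QI$ (Lemma \ref{colon}). It shows at once that either the count above applies, or any factor of order one in an element of $I$ can be exchanged for an arbitrary element of $\m$. In the second case $I$ is a power of $\m$. No result of \cite{EY} is assumed, and Zariski's theory enters only when we assert that the ideals found, and their powers, are integrally closed.

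We use the following notation. The length and the minimal number of generators of an $A$-module $M$ are $\ell_A(M)$ and $\mu_A(M)$. The field of fractions of a domain $R$ is $\rmQ(R)$. A colon without a subscript is taken in $A$. The order of $0\ne f\in A$ is the largest $i$ with $f\in\m^i$. For a graded module $M$, the shift $M(i)$ is given by $M(i)_n=M_{i+n}$.

\section{Preliminaries}

We begin with the definition, in the graded form used in \cite[Definition 2.3]{EY}.

\begin{defn}
The {\it trace} of a module $M$ over a ring $R$ is the ideal
$$
\tr_R(M)=\sum_{\varphi\in\Hom_R(M,R)}\varphi(M).
$$
A $\mathbb Z$-graded ring $R$ with a unique graded maximal ideal $\fkM$ is {\it nearly Gorenstein} if it is Cohen-Macaulay and has a graded canonical module $\rmK_R$ with $\fkM\subseteq\tr_R(\rmK_R)$.
\end{defn}

The trace of a finitely generated graded module does not change under shifts, and it can be computed from homogeneous maps $\varphi$ alone. The following notation is in force for the rest of the paper.

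\begin{setup}\label{setup}
Let $(A,\m)$ be a regular local ring of dimension two with $A/\m$ infinite, and let $I$ be an $\m$-primary ideal that is not a parameter ideal. Choose a parameter ideal $Q=(a,b)\subseteq I$ that is a reduction of $I$, and put $J=Q:I$. Since $I\ne Q$, we have $J\subseteq\m$. With an indeterminate $t$, we write
$$
\calR=\calR(I)=A[It],\quad \calR'=\calR'(I)=A[It,t^{-1}],\quad G=G(I)=\calR'/t^{-1}\calR'.
$$
\end{setup}

\begin{rem}\label{basic}
We shall use three elementary facts.
\begin{itemize}
\item[$(1)$] If $\m=(x,y)$, then $A/(x)$ is a discrete valuation ring. Hence an $\m$-primary ideal not contained in $\m^2$ has the form $(x,y^n)$ for suitable generators $x,y$ of $\m$ and $n\ge1$. In particular, $Q\subseteq I\subseteq\m^2$.
\item[$(2)$] If $\q$ is a parameter ideal, then $\q^n/\q^{n+1}$ is a free $A/\q$-module of rank $n+1$.
\item[$(3)$] Since $A/Q$ is Artinian and Gorenstein, every ideal $\fka\supseteq Q$ satisfies $Q:(Q:\fka)=\fka$ and $\ell_A((Q:\fka)/Q)=\ell_A(A/\fka)$. In particular, $I=Q:J$.
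\end{itemize}
\end{rem}

\begin{fact}[\cite{GS, LT, VV}]\label{CM}
Each of the rings $\calR$, $\calR'$, and $G$ is Cohen-Macaulay if and only if $I^2=QI$.
\end{fact}

For $\calR$, this is the criterion of Goto and Shimoda \cite{GS} in dimension two. The ring $\calR'$ is Cohen-Macaulay exactly when $G$ is, and by \cite[Corollary 2.7]{VV} this means that $Q\cap I^n=QI^{n-1}$ for all $n\ge1$. Since $I^2\subseteq Q$ by the Brian\c{c}on-Skoda theorem (\cite{LT}), the last condition amounts to $I^2=QI$.

The next lemma is a special case of \cite[Theorem 2.7]{U}. We recall the argument of \cite[Proposition 2.1]{GMTY}, which applies equally to $\calR'$.

\begin{lem}\label{canonical}
Suppose that $I^2=QI$. Then $\rmK_{\calR}(1)\cong J\calR$, $\rmK_{\calR'}(1)\cong(t^{-1},J)\calR'$, and $JI=JQ$.
\end{lem}

\begin{proof}
Let $(S,T)$ be $(\calR,A[Qt])$ or $(\calR',A[Qt,t^{-1}])$. Then $T$ is the complete intersection $A[Y,Z]/(bY-aZ)$ or $A[Y,Z,U]/(UY-a,UZ-b)$, and $\rmK_T(1)\cong T$. Since $S=T+T\cdot It$, we obtain
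$$
\rmK_S(1)\cong\Hom_T(S,T)\cong T:_{\rmQ(T)}S=T:_TIt.
$$
In degree $n\ge0$, the right side is $(Q^n\cap(Q^{n+1}:I))t^n=JQ^nt^n$, by Remark \ref{basic} (2). In negative degrees it agrees with $T$. It therefore equals $JT$ in the first case and $(t^{-1},J)T$ in the second. As it is an ideal of $S$, we may replace $T$ by $S$ in these expressions. Comparing $JT$ with $J\calR$ in degree one gives $JQ=JI$.
\end{proof}

\section{Nearly Gorenstein Rees algebras}

In this section, we determine when $\calR$ is nearly Gorenstein. The first step is the criterion of \cite[Proposition 3.6]{EY}, whose short proof we include.

\begin{prop}\label{criterion}
Suppose that $I^2=QI$. Then $\calR$ is nearly Gorenstein if and only if $J=\m$ and $I=\m(I:\m)$.
\end{prop}

\begin{proof}
A nonzero homogeneous map $J\calR\to\calR$ of degree $n$ is multiplication by $ct^n$, where $n\ge0$ and $c\in\rmQ(A)$ satisfies $cJ\subseteq I^n$. Conversely, every such $c$ gives a map. As $J$ has height two, $c$ belongs to $A$. By Lemma \ref{canonical}, the components of $\tr_\calR(\rmK_\calR)$ of degrees zero and one are therefore
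$$
J\qquad\text{and}\qquad (JI+J(I:J))t=J(I:J)t.
$$
The assertion follows, because $\m$ and $It$ generate the graded maximal ideal of $\calR$.
\end{proof}

These two equalities already determine the ideal.

\begin{lem}\label{count}
If $J=\m$ and $I=\m(I:\m)$, then $I=(x^2,xy,y^{n+1})$ for some generators $x,y$ of $\m$ and some $n\ge1$.
\end{lem}

\begin{proof}
Put $L=I:\m$. By Remark \ref{basic}, we have $I=Q:\m$ and $L=Q:\m^2$, so $\ell_A(I/Q)=1$ and $\ell_A(L/Q)=\ell_A(A/\m^2)=3$. Hence
$$
\mu_A(I)\le3\qquad\text{and}\qquad\mu_A(L)=\ell_A(L/\m L)=\ell_A(L/I)=2.
$$
Thus $L$ is a parameter ideal. If $L\subseteq\m^2$, then $L/\m^2L\cong(A/\m^2)^{\oplus2}$ by Remark \ref{basic} (2), which gives $\mu_A(I)=\ell_A(\m L/\m^2L)=4$, a contradiction. Therefore $L=(x,y^n)$ by Remark \ref{basic} (1), and $I=\m L=(x^2,xy,y^{n+1})$.
\end{proof}

For the converse, we take the same reduction as in \cite[Lemma 3.7]{EY}.

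\begin{ex}\label{example1}
Let $\m=(x,y)$, $n\ge1$, and $I=\m(x,y^n)=(x^2,xy,y^{n+1})$. Put $Q=(xy,x^2+y^{n+1})$, so that $I=Q+(x^2)$. We have $x^2y\in Q$ and
$$
x^3=x(x^2+y^{n+1})-y^n\cdot xy\in Q,\qquad x^4=x^2(x^2+y^{n+1})-xy^n\cdot xy\in QI.
$$
Hence $I^2=QI$ and $J=\m$. Moreover, $I=\m(I:\m)$, since $(x,y^n)\subseteq I:\m$.
\end{ex}

We recall two definitions. Let $\fkM$ be the graded maximal ideal of $\calR$, and suppose that $\calR$ is Cohen-Macaulay. It has {\it minimal multiplicity} if the multiplicity of $\calR_\fkM$ equals its embedding dimension minus $2$. As $\dim\calR=3$, this holds whenever $\fkM^2=\q\fkM$ for an ideal $\q\subseteq\fkM$ with three generators. Since the $a$-invariant of $\calR$ is $-1$, it is an {\it almost Gorenstein graded ring} (\cite{GTT}) if there is a graded exact sequence $0\to\calR\to\rmK_\calR(1)\to C\to0$ in which the minimal number of generators of $C$ equals its multiplicity with respect to $\fkM$.

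We can now prove the first theorem.

\begin{thm}\label{main1}
In Setup \ref{setup}, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\calR(I)$ is nearly Gorenstein.
\item[$(2)$] $I=(x^2,xy,y^{n+1})$ for some generators $x,y$ of $\m$ and some $n\ge1$.
\end{itemize}
These conditions imply that $\calR(I)$ is a normal domain, has minimal multiplicity, and is an almost Gorenstein graded ring.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ By Fact \ref{CM}, we have $I^2=QI$. Apply Proposition \ref{criterion} and Lemma \ref{count}.

$(2)\Rightarrow(1)$ Choose $Q$ as in Example \ref{example1} and apply Proposition \ref{criterion}.

It remains to verify the last sentence. The ideals $\m$ and $(x,y^n)$ are integrally closed, being preimages of ideals of the discrete valuation ring $A/(x)$. Products of integrally closed ideals of $A$ are integrally closed (\cite[Appendix 5, Theorem $2'$]{ZS}). Hence so is every power of $I=\m(x,y^n)$, and $\calR$ is a normal domain.

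The other two properties are known for all integrally closed $\m$-primary ideals (\cite{HS, GMTY}), but here they can be checked directly. The elements $u=x^2t$, $v=xyt$, and $w=y^{n+1}t$ satisfy
$$
yu=xv,\qquad xw=y^nv,\qquad uw=y^{n-1}v^2.
$$
Put $\q=(v,\,y-u,\,w-x)\calR$, so that $\fkM=\q+(x,u)$. Modulo $\q\fkM$, we have $u^2\equiv yu\equiv0$, $x^2\equiv xw\equiv0$, and $xu\equiv uw\equiv0$. Thus $\fkM^2=\q\fkM$.

Finally, $\rmK_\calR(1)\cong\m\calR$ by Lemma \ref{canonical}. The ideal $P=(y,v,w)\calR$ is the kernel of $\calR\to(A/(y))[t]$, whose image is the polynomial ring $(A/(y))[x^2t]$. So $P$ is a prime ideal containing $y$ but not $x$. The relations above give $xP\subseteq y\calR$, whence $y\calR:_\calR x=P$. The cokernel of $\calR\xrightarrow{\,y\,}\m\calR$ is therefore the regular ring $\calR/P$, which is a cyclic module of multiplicity one. Hence $\calR$ is an almost Gorenstein graded ring.
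\end{proof}

\section{Nearly Gorenstein extended Rees algebras}

In this section, we turn to $\calR'$ and $G$, still without assuming that $I$ is integrally closed. We begin with the key inclusion.

\begin{lem}\label{colon}
Suppose that $I^2=QI$. Then $I:x\subseteq J$ for every $x\in\m\setminus\m^2$.
\end{lem}

\begin{proof}
Since $A/(x)$ is a discrete valuation ring, we can choose the generators of $Q$ so that $b=xc$ with $c\in A$. In that ring, $I^2=QI$ forces $I$ and $Q$ to have the same image. Thus $I\subseteq(a,x)$, and so $cI\subseteq Q$. For $z\in I:x$, we have
$$
xzI\subseteq I^2=QI\subseteq(a)+xcI.
$$
As $a,x$ is a regular sequence, it follows that $zI\subseteq(a)+cI\subseteq Q$.
\end{proof}

Zariski's contracted ideals are characterized by the equality $I:x=I:\m$ for some $x\in\m\setminus\m^2$ (\cite[Appendix 5]{ZS}). The next proof exploits the same equality for all such $x$ at once.

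\begin{lem}\label{power}
If $I^2=QI$ and $\m J\subseteq I$, then $I$ is a power of $\m$.
\end{lem}

\begin{proof}
There is a Noetherian flat local extension $A\to B$ such that $\m B$ is the maximal ideal and $B/\m B$ is algebraically closed (\cite[Chapter 0, (10.3.1)]{EGA}). The ring $B$ is regular of dimension two, the hypotheses pass to $B$, and the conclusion descends by faithful flatness. So we may assume that $A/\m$ is algebraically closed. By Lemma \ref{colon}, for $x\in\m\setminus\m^2$ and $z\in A$ we have
\begin{equation}
xz\in I\ \Longrightarrow\ \m z\subseteq I.\tag{$*$}
\end{equation}

Let $r$ be the least integer with $\m^r\subseteq I$, and suppose that $I\ne\m^r$. Multiplying an element of $I\setminus\m^r$ by a suitable power of an element of order one, we find $f\in I$ of order $r-1$. Its initial form is a binary form over $A/\m$, hence a product of linear forms. Thus $f\equiv x_1\cdots x_{r-1}\pmod{\m^r}$ with $x_i\in\m\setminus\m^2$, and so $x_1\cdots x_{r-1}\in I$. Applying $(*)$ to the factors one after another gives $\m^{r-1}\subseteq I$. This contradicts the choice of $r$.
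\end{proof}

\begin{rem}
The passage to an algebraically closed residue field is needed. In $\mathbb R[[x,y]]$, the ideal $(x^2+y^2)+\m^3$ satisfies $(*)$ but is not a power of $\m$.
\end{rem}

The following necessary conditions correspond to the criterion of \cite[Proposition 4.3]{EY}, which is proved there for $\calR'$ and transferred to $G$ by a result of Miyazaki. We derive them directly on $G$.

\begin{prop}\label{necessary}
Suppose that $G$ is nearly Gorenstein. Then the following hold.
\begin{itemize}
\item[$(1)$] $\m\subseteq J+(I:J)$.
\item[$(2)$] If $J=\m$, then $I=\m(I:\m)$.
\end{itemize}
\end{prop}

\begin{proof}
By Fact \ref{CM}, we have $I^2=QI$. Put $X=(t^{-1},J)\calR'$ and $E=X/t^{-1}X$. By Lemma \ref{canonical}, $E$ is a shift of $\rmK_G$. It is generated by $E_{-1}=A/J$ and $E_0=J/JI$. Hence $\tr_G(E)$ is generated by the sets $\varphi(E_{-1})$ and $\varphi(E_0)$, where $\varphi:E\to G$ runs over the homogeneous $G$-linear maps.

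$(1)$ If $\varphi(E_{-1})\subseteq G_0=A/I$, then $\varphi(E_{-1})$ is killed by $J$, so it lies in $(I:J)/I$. Suppose that $\varphi(E_0)\subseteq G_0$. Since $JI=JQ$, we have $G_1E_0=at\cdot E_0+bt\cdot E_0$, and therefore $G_1\varphi(E_0)\subseteq Q/I^2$. This means that $\varphi(E_0)\subseteq(Q:I)/I=J/I$. Consequently, $\m/I\subseteq[\tr_G(E)]_0\subseteq(J+(I:J))/I$.

$(2)$ Put $L=I:\m$, which is a proper ideal containing $I$. We show that $[\tr_G(E)]_1\subseteq\m L/I^2$; as $[\tr_G(E)]_1=I/I^2$, this gives $I=\m L$. By the proof of $(1)$, the generators of degree zero lie in $\m/I$, so their products with $G_1$ lie in $\m I/I^2\subseteq\m L/I^2$.

Both $E_{-1}=A/\m$ and $E_0=\m/\m I$ are homomorphic images of the $A$-module $\m$. For the generators of degree one, it thus suffices to show that every $A$-linear map $\psi:\m\to I/I^2$ has image in $\m L/I^2$. Write $\m=(x,y)$, and let $p,q\in I$ represent $\psi(x),\psi(y)$. Then $yp-xq\in I^2\subseteq\m^2I$. After changing $p$ and $q$ by elements of $\m I\subseteq \m L$, we may assume that $yp=xq$. Then $p=xz$ and $q=yz$ for some $z\in A$. Since $p,q\in I$, we have $z\in L$, and hence $p,q\in\m L$.
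\end{proof}

\begin{ex}\label{example2}
Let $\m=(x,y)$, $r\ge2$, $I=\m^r$, and $Q=(x^r,y^r)$. Then $\m^{2r-1}=Q\m^{r-1}$, so $I^2=QI$ and $\m^{r-1}\subseteq J$. By Remark \ref{basic} (3),
$$
\ell_A(A/J)=\ell_A(I/Q)=r^2-\tbinom{r+1}{2}=\ell_A(A/\m^{r-1}).
$$
Hence $J=\m^{r-1}$, which gives $\m\subseteq I:J$ and $I=J(I:J)$.
\end{ex}

We are ready for the second theorem.

\begin{thm}\label{main2}
In Setup \ref{setup}, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\calR'(I)$ is nearly Gorenstein.
\item[$(2)$] $G(I)$ is nearly Gorenstein.
\item[$(3)$] $I=\m^r$ for some $r\ge2$, or $I=(x^2,xy,y^{n+1})$ for some generators $x,y$ of $\m$ and some $n\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ The ring $G$ is Cohen-Macaulay, and $\rmK_G$ is a shift of $\rmK_{\calR'}/t^{-1}\rmK_{\calR'}$. Reducing maps $\rmK_{\calR'}\to\calR'$ modulo $t^{-1}$ gives $\tr_{\calR'}(\rmK_{\calR'})G\subseteq\tr_G(\rmK_G)$, and $(2)$ follows.

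$(2)\Rightarrow(3)$ By Fact \ref{CM} and Proposition \ref{necessary} (1), we have $I^2=QI$ and $\m\subseteq J+(I:J)$. If $J\subseteq\m^2$, then $\m\subseteq I:J$ by Nakayama's lemma. Lemma \ref{power} then gives $I=\m^r$, and $r\ge2$ because $I\subseteq\m^2$. Otherwise, choose $x\in J\setminus\m^2$. By Lemma \ref{colon}, we have $I:J\subseteq I:x\subseteq J$, so $J=\m$. Now Proposition \ref{necessary} (2) and Lemma \ref{count} show that $I$ has the second form in $(3)$.

$(3)\Rightarrow(1)$ Choose $Q$ as in Example \ref{example1} or \ref{example2}. In both cases,
$$
I^2=QI,\qquad \m\subseteq J+(I:J),\qquad I=J(I:J).
$$
So $\calR'$ is Cohen-Macaulay, and $X=(t^{-1},J)\calR'$ is a shift of its canonical module. The inclusion $X\subseteq\calR'$ shows that $\tr_{\calR'}(X)$ contains $t^{-1}$ and $J$. For each $c\in I:J$, multiplication by $ct$ maps $X$ into $\calR'$, so the trace also contains $I:J$ and $J(I:J)t$. Hence it contains the graded maximal ideal $(t^{-1},\m,It)\calR'$.
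\end{proof}

The ideals in condition (3) are products of the integrally closed ideals $\m$ and $(x,y^n)$. By \cite[Appendix 5, Theorem $2'$]{ZS}, we obtain the following, which answers Question \ref{ques} (2) and proves \cite[Conjecture 4.14]{EY}.

\begin{cor}
In Setup \ref{setup}, if $\calR'(I)$ or $G(I)$ is nearly Gorenstein, then $I$ and all its powers are integrally closed.
\end{cor}

\end{document}
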